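\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Rotating Navier-Stokes system with a no-slip wall]
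{Global well-posedness and exact two-dimensionalization of the 3-D rotating Navier-Stokes system with a no-slip wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3-D Navier-Stokes system with Coriolis force in a vertically periodic cylinder of arbitrary smooth cross-section, with the no-slip condition on the wall. We first prove that, once the rotation rate exceeds a fixed power of the Reynolds number, every Leray solution becomes regular and converges exponentially fast to its vertical average, whatever its initial energy. We then prove that arbitrarily large $H^1$ data generate global strong solutions when the rotation rate exceeds a fixed power of their norm. No non-resonance condition is needed. In particular, under fast rotation the global stability of Taylor-Couette flow is equivalent to its global stability in two dimensions.
\end{abstract}

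\maketitle

\section{Introduction}

This paper is concerned with a viscous incompressible fluid that rotates rapidly in a cylinder and adheres to the wall. Let $\cO$ be a smooth bounded domain of $\R^2$, or the periodic channel $(\R/\ell_1\Z)\times]0,1[$. Let $\T=\R/\ell_3\Z$ and $\cD=\cO\times\T$. In the rotating frame, the velocity $v=(v^\h,v^3)$ and the pressure $P$ solve
\begin{equation*}(NS_\Om)\qquad
\left\{\begin{array}{l}
\pa_t v+v\cdot\na v-\Delta v+\Om\,e_3\times v+\na P=f,\qquad (t,x)\in\R^+\times\cD,\\
\dive v=0,\qquad v|_{\pa\cD}=g,\\
v|_{t=0}=v_0.
\end{array}\right.
\end{equation*}
Here $\Om\in\R$ is twice the angular velocity of the frame. The force $f$ and the wall velocity $g$ depend only on $x_\h=(x_1,x_2)$, and
\begin{equation}\label{data}
g\cdot n=0,\qquad \|f\|_{L^2(\cO)}+\|g\|_{C^3(\pa\cO)}\leq R\quad\mbox{with}\quad R\geq1 .
\end{equation}
Since the viscosity equals one, $R$ plays the role of a Reynolds number. When $\cO$ is an annulus, $(NS_\Om)$ contains the Taylor-Couette problem. When $\cO$ is the channel, it contains plane Couette flow with spanwise rotation.

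The Coriolis force does no work, so that Leray's construction \cite{Leray} gives global weak solutions for every $\Om$. Solutions independent of $x_3$ do not feel the rotation at all. They obey the 2-D Navier-Stokes system with a passive third component, and are globally regular.

In the absence of walls, fast rotation is known to prevent singularities. Babin, Mahalov and Nicolaenko \cite{BMN} proved this on the torus by analyzing the resonances of inertial waves; see also Gallagher \cite{Gallagher}. Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} proved it in $\R^3$ by dispersion, and Iwabuchi and Takada \cite{IT} obtained a threshold in terms of a norm of the data. Mahalov and Nicolaenko \cite{MN} extended the resonance method to circular cylinders. That method rests on the inviscid modes, which are tangent to the wall but do not vanish there.

With the no-slip condition, rotation creates thin boundary layers and no longer preserves the $H^1$ norm. The works we know in this setting describe weak solutions in the energy norm, in a joint limit of fast rotation and small viscosity. We refer to Grenier and Masmoudi \cite{GM} and to \cite{CDGG} for horizontal plates, and to Bresch, Desjardins and G\'erard-Varet \cite{BDG} for a cylinder. To our knowledge, it has remained open whether fast rotation prevents the blow-up of large solutions in a no-slip cylinder.

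A related question is whether fast rotation makes the flow \emph{exactly} two-dimensional for large time, for all initial data. Gallet \cite{Gallet} showed this for body-forced flows in a periodic box. For flows driven by a no-slip wall, the classical tool for perturbations of arbitrary size is the energy method (see \cite{Joseph}), and its threshold does not depend on $\Om$. We shall answer both questions affirmatively.

\smallskip
\noindent{\bf Notations:} We write $\|\cdot\|$ for the norm of $L^2(\cD)$, and
$$\bar a=\frac1{\ell_3}\int_\T a\,dx_3,\qquad \wt a=a-\bar a,\qquad \Lambda=|\Om|^{\frac1{10}}.$$
The constants $c$ and $C$ depend only on $\cD$. The spaces $\cH$ and $\cV$ are the closures in $L^2$ and in $H^1$ of the smooth, compactly supported, divergence free fields on $\cD$. Their subspaces of fields with $\bar a=0$ are $\wt\cH$ and $\wt\cV$. Leray solutions and strong solutions are defined in Section \ref{sec2}. A set $\cA\subset L^2(\cD)$ \emph{attracts} a class of solutions if ${\rm dist}_{L^2}(v(t),\cA)\to0$ as $t\to\infty$, uniformly for initial data in bounded subsets of $L^2$.

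Our first theorem describes all Leray solutions.

\begin{thm}\label{thm1}
There is a constant $C_1$, depending only on $\cD$, with the following property. Assume \eqref{data} and
\begin{equation}\label{cond1}
|\Om|\geq C_1R^{30}.
\end{equation}
Then for every Leray solution $v$ of $(NS_\Om)$ there is a time $T_0\leq C\log(2+\|v_0\|)$ such that $v$ is a strong solution on $[T_0+2,\infty[$ and
\begin{equation}\label{decay}
\|\wt v(t)\|^2\leq \exp\Bigl(CR^3-\frac\Lambda2(t-T_0)\Bigr)\qquad\mbox{for all }t\geq T_0 .
\end{equation}
Moreover, any set that attracts the $x_3$-independent solutions attracts all Leray solutions.
\end{thm}

\begin{rmk}
Under \eqref{cond1}, every stationary or time-periodic Leray solution is therefore independent of $x_3$. The 2-D dynamics that remains may be chaotic, since $R$ is arbitrary.
\end{rmk}

The second theorem excludes singularities from the initial time on.

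\begin{thm}\label{thm2}
There is a constant $C_2$, depending only on $\cD$, with the following property. Assume \eqref{data}, and let $v_0\in H^1(\cD)$ satisfy $\dive v_0=0$, $v_0|_{\pa\cD}=g$ and $\|v_0\|_{H^1}\leq R$. If
\begin{equation}\label{cond2}
|\Om|\geq C_2R^{240},
\end{equation}
then $(NS_\Om)$ has a global strong solution. It is the only Leray solution with data $v_0$, and it satisfies \eqref{decay} with $T_0=0$.
\end{thm}

Every $x_3$-independent solution is a Leray solution. So the last assertion of Theorem \ref{thm1} has the following consequence.

\begin{cor}\label{cor}
Let $v_*$ be an $x_3$-independent stationary solution, for instance circular or plane Couette flow. Under \eqref{cond1}, $v_*$ attracts all 3-D Leray solutions if and only if it attracts the $x_3$-independent ones.
\end{cor}

\begin{rmk}
Consider plane Couette flow $v_*={\rm Re}\,x_2e_1$, with $f=0$. The energy method gives global stability in all periodic boxes only for ${\rm Re}<82.6$, whatever $\Om$ is, while its threshold for planar perturbations is Orr's value $177.2$; see \cite{Joseph,Orr}. An $x_3$-independent third component always decays. Hence in any given box, Couette flow attracts all 3-D Leray solutions for ${\rm Re}<177.2$ when $|\Om|$ is large.

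We do not decide whether 2-D Couette flow is globally stable at every Reynolds number. We do not treat cylinders with end caps, and our exponents are far from optimal.
\end{rmk}

\noindent{\it Sketch of the paper.}
An inertial wave that depends on $x_3$ is a Beltrami field, and a nonzero Beltrami field cannot vanish on the wall. Viscosity therefore damps such waves quickly, as is familiar from the formal linear theory in Greenspan \cite{Greenspan}. This is an instance of the principle of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ}: a large skew-adjoint operator with no eigenfunction in the form domain enhances dissipation.

After the preliminaries of Section \ref{sec2}, we prove in Section \ref{sec3} a quantitative estimate of this kind which tolerates a source term in $L^1$. It applies directly to the nonlinear equation for $\wt v$, even for weak solutions. Regularity then comes from an estimate on $\pa_3v$ alone, since $\pa_3$ commutes with the rotation and respects the boundary condition. The splitting $v=\bar v+\wt v$ goes back to Raugel and Sell \cite{RS}. The anisotropic estimate on $\pa_3v$ is in the manner of Iftimie \cite{Iftimie} and of \cite{CDGG0}.

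Theorem \ref{thm2} requires more, because the usual $H^1$ local theory is not uniform in $\Om$. One has to know that the waves do not concentrate their energy at small scales before they die. We prove this in Section \ref{sec4}, by writing the linear wave, up to a small error, as $\Om^{-1}$ times the time derivative of another bounded wave.

\section{Preliminaries}\label{sec2}

Let $\bP$ be the orthogonal projection of $L^2(\cD)$ onto $\cH$, whose kernel consists of gradients. Let $A=-\bP\Delta$ be the Stokes operator, and put $L\varphi=\bP(e_3\times\varphi)$. The operator $L$ is bounded and skew-adjoint on $\cH$. Both $A$ and $L$ commute with vertical translations. We use two classical elliptic estimates (see \cite{Temam}):
\begin{equation}\label{elliptic}
\|\varphi\|_{H^2}\leq C\|A\varphi\|\quad(\varphi\in D(A)),\qquad
\|\psi\|_{H^1}\leq C\bigl(\|\psi\|+\|\curl\psi\|\bigr)\quad(\psi\in\cH).
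\end{equation}

If $\varphi$ is independent of $x_3$, divergence free and tangent to the wall, then $\varphi^\h$ has a single-valued stream function. So $e_3\times\varphi$ is a gradient, and $L\varphi=0$.

Let $d(x_\h)$ be the distance to $\pa\cO$, and let $\Sigma_\delta=\{x\in\cD:\ d<\delta\}$. Integration along the normals gives, for small $\delta$,
\begin{equation}\label{strip}
\|\varphi\|_{L^2(\Sigma_\delta)}\leq C\delta\|\na\varphi\|\quad(\varphi\in H^1_0),\qquad
\|\varphi\|_{L^2(\Sigma_\delta)}\leq C\delta^{\frac12}\|\varphi\|_{H^1}\quad(\varphi\in H^1).
\end{equation}

We denote by $L^q_\vv(L^p_\h)$ the space $L^q(\T;L^p(\cO))$. Ladyzhenskaya's inequality on each horizontal section gives
\begin{equation}\label{lady}
\|\varphi\|_{L^2_\vv(L^4_\h)}^2\leq C\|\varphi\|\,\|\varphi\|_{H^1},
\end{equation}
where $\|\varphi\|_{H^1}$ may be replaced by $\|\na\varphi\|$ if $\varphi\in H^1_0$. The one-dimensional Agmon inequality gives
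\begin{equation}\label{agmon}
\|\wt\varphi\|_{L^\infty_\vv(L^p_\h)}^2\leq C\|\wt\varphi\|_{L^2_\vv(L^p_\h)}\|\pa_3\varphi\|_{L^2_\vv(L^p_\h)},\qquad p=2,4.
\end{equation}
Let us set
$$X_T=L^4\bigl(0,T;L^2_\vv(L^4_\h)\bigr),\qquad Y_T=L^4\bigl(0,T;L^\infty_\vv(L^4_\h)\bigr).$$
Their norms are equivalent on functions independent of $x_3$. By H\"older's inequality and \eqref{agmon},
\begin{equation}\label{XY}
\|\varphi\psi\|_{L^2_T(L^2)}\leq\|\varphi\|_{Y_T}\|\psi\|_{X_T},\qquad
\|\wt\varphi\|_{Y_T}^2\leq C\|\wt\varphi\|_{X_T}\|\pa_3\varphi\|_{X_T}.
\end{equation}
If $r\in L^2(0,T;\cV)$ solves $\pa_tr+Ar+\Om Lr=\bP k$, the energy identity and \eqref{lady} yield, uniformly in $\Om$ and $T$,
\begin{equation}\label{linear}
\|r\|_{L^\infty_T(L^2)}+\|\na r\|_{L^2_T(L^2)}+\|r\|_{X_T}\leq C\bigl(\|r(0)\|+\|k\|_{L^2_T(H^{-1})}\bigr).
\end{equation}

We next lift the boundary data by Hopf's method.

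\begin{lem}\label{lemlift}
There is a divergence free field $W=W(x_\h)\in H^2$, equal to $g$ on the wall, such that
\begin{equation}\label{lift}
\|W\|_{L^\infty}\leq CR,\qquad \|\na W\|^2\leq CR^3,\qquad
\Bigl|\int_\cD(\varphi\cdot\na W)\cdot\varphi\,dx\Bigr|\leq\frac14\|\na\varphi\|^2\quad(\varphi\in\cV).
\end{equation}
Moreover, $F=f+\Delta W-W\cdot\na W$ satisfies $\|F\|_{H^{-1}}\leq CR^{\frac32}$.
\end{lem}

\begin{proof}
Near the wall, extend $g$ so that it is constant along the normals, and put $\gamma=g^\h\cdot\na_\h^\perp d$. Let $\theta$ be smooth, equal to $1$ near $0$ and vanishing on $[1,\infty[$. With $\delta=c/R$, define
$$W=\bigl(\na_\h^\perp(\gamma\,d\,\theta(d/\delta)),\ g^3\theta(d/\delta)\bigr).$$
This field equals $g$ on the wall and is supported in $\overline{\Sigma_\delta}$. It satisfies $|W|\leq CR$ and $|\na W|\leq CR/\delta$. This gives the first two bounds in \eqref{lift} and $\|W\otimes W\|\leq CR^{\frac32}$, hence the bound on $F$. After an integration by parts, \eqref{strip} bounds the integral in \eqref{lift} by $CR\delta\|\na\varphi\|^2$. It remains to take $c$ small.
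\end{proof}

From now on $u=v-W$, so that $\wt u=\wt v$ and $\pa_3u=\pa_3v$. Since $e_3\times W$ is a gradient, $(NS_\Om)$ reads
\begin{equation}\label{equ}
\pa_tu+Au+\Om Lu=\bP\bigl(f+\Delta W-\dive(v\otimes v)\bigr).
\end{equation}

\begin{defi}
A Leray solution is a field $v$ such that $u\in C_w(\R^+;\cH)\cap L^2_{\rm loc}(\R^+;\cV)$ solves \eqref{equ} weakly, and such that
\begin{equation}\label{EI}
\frac12\|u(t)\|^2+\int_s^t\|\na u\|^2dt'\leq\frac12\|u(s)\|^2+\int_s^t\Bigl(\langle F,u\rangle-\int_\cD(u\cdot\na W)\cdot u\,dx\Bigr)dt'
\end{equation}
for all $t\geq s$, when $s=0$ and for almost every $s>0$. The times $s$ for which this holds are called admissible. A solution is strong on an interval $I$ if $u\in C(I;\cV)\cap L^2_{\rm loc}(I;H^2)$.
\end{defi}

The classical theory \cite{Temam} applies for each fixed $\Om$. Leray solutions exist for all $u(0)\in\cH$. If $s$ is admissible and $u(s)\in\cV$, there is a maximal strong solution on an interval $[s,T^*[$, and it coincides there with the Leray solution. If $T^*<\infty$, then $\|\na u(t)\|\to\infty$ as $t\to T^*$.

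\begin{lem}\label{lemabs}
For every Leray solution there is an admissible time $T_0\leq C\log(2+\|v_0\|)$ such that
\begin{equation}\label{absorb}
\|v(t)\|^2\leq CR^3,\qquad\int_s^t\|\na v\|^2dt'\leq CR^3(1+t-s)\qquad\mbox{for }t\geq s\geq T_0.
\end{equation}
If $\|v_0\|\leq R$, one can take $T_0=0$.
\end{lem}

\begin{proof}
By \eqref{EI} and Lemma \ref{lemlift}, for admissible $s$,
$$\|u(t)\|^2+\int_s^t\|\na u\|^2dt'\leq\|u(s)\|^2+CR^3(t-s).$$
Poincar\'e's inequality and Gronwall's lemma, in the form valid for such almost everywhere inequalities (see \cite{Ball}), give $\|u(t)\|^2\leq e^{-ct}\|u(0)\|^2+CR^3$. These two estimates and \eqref{lift} imply \eqref{absorb}.
\end{proof}

\begin{lem}\label{lemcont}
Let $v$ be a maximal strong solution on $[s,T^*[$ with $T^*<\infty$. Then $v\notin L^4\bigl(s,T^*;L^\infty_\vv(L^4_\h)\bigr)$.
\end{lem}

\begin{proof}
By \eqref{lady},
$$\|v\cdot\na v\|\leq C\|v\|_{L^\infty_\vv(L^4_\h)}\|v\|_{H^1}^{\frac12}\|v\|_{H^2}^{\frac12}.$$
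We test \eqref{equ} with $Au$, and use \eqref{elliptic} and Young's inequality. This gives
$$\frac d{dt}\|\na u\|^2\leq C'\bigl(1+\|v\|_{L^\infty_\vv(L^4_\h)}^4\bigr)\bigl(1+\|\na u\|^2\bigr),$$
where $C'$ may depend on $\Om$, $f$ and $W$. If the coefficient were integrable up to $T^*$, then $\|\na u\|$ would stay bounded.
\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{sec3}

\subsection{{\it A priori} estimates}
We consider fields $U$ with zero vertical mean which solve
\begin{equation}\label{eqU}
\pa_tU+\Om\,e_3\times U+\na Q=\dive G\qquad\mbox{in the sense of distributions.}
\end{equation}
The next lemma says that a solution vanishing on the wall has almost no energy at moderate frequencies.

\begin{lem}\label{lemkey}
Let $I$ be an open interval and $\Om\neq0$. Let $U\in L^2(I;\wt\cV)$ and $G\in L^2(I;L^1(\cD))$ satisfy \eqref{eqU}. Then for all $\zeta\in C_c^\infty(I;[0,1])$ and all $K\geq1$,
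\begin{equation}\label{key}
\|\zeta U\|_{L^2_I(L^2)}\leq\frac CK\|\na U\|_{L^2_I(L^2)}+\frac C{|\Om|}\Bigl(K^{16}\|G\|_{L^2_I(L^1)}+K^{10}\|\zeta'U\|_{L^2_I(L^2)}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
For bounded $K$ this is Poincar\'e's inequality, so let $K$ be large. Put
$$\delta=K^{-6},\qquad\rho=c_0K^{-2},$$
where $c_0\in]0,\frac12[$ will be fixed below. Take $\chi\in C^\infty_c(\cO;[0,1])$, equal to $1$ for $d\geq\delta$, with $|\na^j\chi|\leq C\delta^{-j}$ for $j\leq2$. We extend $w=\zeta\chi U$ by zero to all $t\in\R$ and to $\R^2\times\T$. In the case of the channel, $\R^2$ is replaced by $(\R/\ell_1\Z)\times\R$.

Since $\curl(e_3\times U)=-\pa_3U$, the curl of \eqref{eqU} gives
\begin{equation}\label{eqw}
\pa_t\curl w-\Om\,\pa_3w=\pa_tB+J,\qquad\dive w=b,
\end{equation}
with
$$B=\zeta\na\chi\times U,\qquad b=\zeta\na\chi\cdot U,\qquad J=\zeta'\chi\curl U+\zeta\chi\curl\dive G.$$
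By the first inequality of \eqref{strip}, at each time,
\begin{equation}\label{cut}
\|(1-\chi)U\|\leq C\delta\|\na U\|,\qquad \|\na w\|+\|B\|+\|b\|\leq C\|\na U\|.
\end{equation}
The functions $B$ and $b$ are supported in $\overline{\Sigma_\delta}$. The second inequality of \eqref{strip} therefore gives, by duality,
\begin{equation}\label{Bb}
\|B\|_{H^{-1}}+\|b\|_{H^{-1}}\leq C\delta^{\frac12}\|\na U\|.
\end{equation}

Let $\wh w(\sigma,\xi)$ be the Fourier transform in $(t,x)$. It vanishes for $\xi_3=0$, so we only consider $|\xi|\geq|\xi_3|\geq2\pi/\ell_3$. For $|\xi|\leq K$, the function $\chi e^{-ix\cdot\xi}$ has $C^j$ norm at most $C\delta^{-j}$ for $j=1,2$. Hence the spatial Fourier transform of $J(t)$ at $\xi$ is bounded by
$$C\delta^{-1}\|\zeta'U(t)\|+C\delta^{-2}\|G(t)\|_{L^1}.$$
We apply Plancherel's theorem in time and integrate over $|\xi|\leq K$, to find
\begin{equation}\label{J}
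\|\mathbf 1_{|\xi|\leq K}\wh J\|_{L^2}\leq CK^{\frac32}\bigl(K^6\|\zeta'U\|_{L^2_I(L^2)}+K^{12}\|G\|_{L^2_I(L^1)}\bigr).
\end{equation}
The frequencies are now split into three sets.

\smallskip
\noindent$\bullet$ \underline{High frequencies.} By \eqref{cut},
$$\|\mathbf 1_{|\xi|>K}\wh w\|_{L^2}\leq CK^{-1}\|\na U\|_{L^2_I(L^2)}.$$

\noindent$\bullet$ \underline{Resonant frequencies.} Let
$$\cR=\Bigl\{(\sigma,\xi):\ |\xi|\leq K,\ \ \bigl||\sigma||\xi|-|\Om\xi_3|\bigr|<\rho\max\bigl(|\sigma||\xi|,|\Om\xi_3|\bigr)\Bigr\}.$$
Fix $(\sigma,\xi_1,\xi_3)$. On the corresponding section of $\cR$, the ratio of any two values of $|\xi|$ is at least $(1-\rho)^2$. Thus $\xi_2^2$ stays in an interval of length $4\rho K^2$, and the section has measure at most $4\rho^{\frac12}K=4c_0^{\frac12}$. Since the support of $w$ in $x_2$ lies in a fixed bounded interval,
$$\sup_{\xi_2}|\wh w(\sigma,\xi)|^2\leq C\int_\R|\wh w(\sigma,\xi)|^2\,d\xi_2.$$
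We can therefore fix $c_0$, depending only on $\cD$, so that $\|\mathbf 1_\cR\wh w\|_{L^2}\leq\frac12\|\wh w\|_{L^2}$.

\smallskip
\noindent$\bullet$ \underline{The remaining frequencies.} The component of $\wh w$ along $\xi$ has modulus $|\wh b|/|\xi|$. The Hermitian matrix $i\xi\times\cdot$ annihilates $\xi$ and has the eigenvalues $\pm|\xi|$ on $\xi^\perp$. So the projection of \eqref{eqw} onto $\xi^\perp$ shows that the transverse component $\wh w_\perp$ satisfies
$$\bigl||\sigma||\xi|-|\Om\xi_3|\bigr|\,|\wh w_\perp|\leq|\sigma||\wh B|+|\wh J|.$$
For $|\xi|\leq K$ and $(\sigma,\xi)\notin\cR$, it follows that
$$|\wh w|\leq\frac{|\wh b|}{|\xi|}+\frac{|\wh B|}{\rho|\xi|}+\frac{C|\wh J|}{\rho|\Om|}.$$
We have $\rho^{-1}\delta^{\frac12}=(c_0K)^{-1}$. By \eqref{Bb} and \eqref{J}, the $L^2$ norm of $\wh w$ on this set is bounded by the right-hand side of \eqref{key}.

\smallskip
We add the three contributions and absorb the resonant one. This proves \eqref{key} for $w$ in place of $\zeta U$. The difference $\zeta U-w$ is handled by \eqref{cut}.
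\end{proof}

\begin{prop}\label{propdecay}
Let $E\geq1$, and let $a\geq0$ be locally integrable on $[T_0,\infty[$. Let $U\in L^2_{\rm loc}([T_0,\infty[;\wt\cV)$ solve \eqref{eqU} with $\|G(t)\|_{L^1}\leq E\|\na U(t)\|$. Suppose that, for $s=T_0$ and for almost every $s>T_0$,
\begin{equation}\label{EU}
\|U(t)\|^2+\int_s^t\|\na U\|^2dt'\leq\|U(s)\|^2\exp\Bigl(\int_s^ta\,dt'\Bigr)\qquad\mbox{for all }t\geq s.
\end{equation}
If $|\Om|\geq CE^7$, then
\begin{equation}\label{decayU}
\|U(t)\|^2\leq\|U(T_0)\|^2\exp\Bigl(1+2\int_{T_0}^ta\,dt'-\Lambda(t-T_0)\Bigr)\qquad\mbox{for all }t\geq T_0.
\end{equation}
\end{prop}

\begin{proof}
Let $\tau=\Lambda^{-1}$ and $I=]s,s+\tau[$, where \eqref{EU} holds at $s$. We claim that
\begin{equation}\label{step}
\|U(s+\tau)\|^2\leq\|U(s)\|^2\exp\Bigl(2\int_Ia\,dt-1\Bigr).
\end{equation}
If $\int_Ia\,dt\geq1$, this follows from \eqref{EU}.

Otherwise $\|\na U\|_{L^2_I(L^2)}^2\leq e\|U(s)\|^2$. Take $\zeta$ equal to $1$ on the middle third of $I$, with $|\zeta'|\leq C\Lambda$. Take $K=K_0\Lambda^{\frac12}$, with $K_0\geq1$ to be chosen. Since $K^{17}=K_0^{17}|\Om|^{\frac{17}{20}}$, the hypothesis on $\Om$, with a constant depending on $K_0$, ensures that $|\Om|\geq K^{17}E$. Lemma \ref{lemkey} and Poincar\'e's inequality then give
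$$\int_I\zeta^2\|U\|^2dt\leq CK^{-2}\|U(s)\|^2=CK_0^{-2}\tau\|U(s)\|^2.$$
On the other hand, \eqref{EU} gives $\|U(s+\tau)\|^2\leq e\|U(t)\|^2$ for almost every $t\in I$. Hence $\|U(s+\tau)\|^2\leq CK_0^{-2}\|U(s)\|^2$, with $C$ independent of $K_0$. Taking $K_0$ large proves \eqref{step}.

For almost every $s$, inequality \eqref{EU} holds at all the times $s+n\tau$, $n\geq0$. We iterate \eqref{step} and use \eqref{EU} on the last, incomplete interval. This gives \eqref{decayU} with $s$ in place of $T_0$. Finally we let $s$ decrease to $T_0$, using \eqref{EU} at $T_0$.
\end{proof}

We now show that the fluctuation of a Leray solution falls within this framework. Below, $a=C_0\|\na\bar v\|^2$ with a sufficiently large constant $C_0$.

\begin{lem}\label{lemfluct}
Let $v$ be a Leray solution, and let $T_0$ be given by Lemma \ref{lemabs}. Then $U=\wt v$ satisfies \eqref{EU} at every admissible time. It also solves \eqref{eqU}, with $\|G\|_{L^1}\leq CR^{\frac32}\|\na\wt v\|$ for $t\geq T_0$.
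\end{lem}

\begin{proof}
Subtracting from $(NS_\Om)$ its vertical average gives \eqref{eqU} with
$$G=\na\wt v-\bar v\otimes\wt v-\wt v\otimes\bar v-\wt v\otimes\wt v+\overline{\wt v\otimes\wt v}.$$
The bound on $G$ follows from \eqref{absorb} and Poincar\'e's inequality.

The average itself solves
\begin{equation}\label{eqbar}
\pa_t\bar u+A\bar u=\bP\bigl(f+\Delta W-\dive(\bar v\otimes\bar v)-\dive\overline{\wt v\otimes\wt v}\bigr).
\end{equation}
By Minkowski's inequality and \eqref{lady},
\begin{equation}\label{stress}
\bigl\|\overline{\wt v\otimes\wt v}\bigr\|\leq C\|\wt v\|_{L^2_\vv(L^4_\h)}^2\leq C\|\wt v\|\,\|\na\wt v\|,
\end{equation}
and likewise $\|\bar v\otimes\bar v\|\leq C\|\bar v\|\,\|\bar v\|_{H^1}$. Thus $\pa_t\bar u\in L^2_{\rm loc}(\R^+;\cV')$, and $\bar u$ satisfies the energy \emph{equality}
$$\frac12\frac d{dt}\|\bar u\|^2+\|\na\bar u\|^2=\langle F,\bar u\rangle-\int_\cD(\bar u\cdot\na W)\cdot\bar u\,dx+\int_\cD(\wt v\cdot\na\bar u)\cdot\wt v\,dx.$$
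We integrate it in time and subtract it from \eqref{EI}. Since $F$ and $W$ do not depend on $x_3$, we are left with
$$\frac12\|\wt v(t)\|^2+\int_s^t\|\na\wt v\|^2dt'\leq\frac12\|\wt v(s)\|^2-\int_s^t\!\int_\cD(\wt v\cdot\na\bar v)\cdot\wt v\,dx\,dt'.$$
By \eqref{stress}, the last spatial integral is at most
$$C\|\na\bar v\|\,\|\wt v\|\,\|\na\wt v\|\leq\frac12\|\na\wt v\|^2+\frac a2\|\wt v\|^2$$
in absolute value. Gronwall's lemma gives \eqref{EU}.
\end{proof}

By \eqref{absorb},
\begin{equation}\label{inta}
\int_s^ta\,dt'\leq CR^3(1+t-s)\qquad\mbox{for }t\geq s\geq T_0.
\end{equation}
Condition \eqref{cond1} means that $\Lambda\geq C_1^{\frac1{10}}R^3$. When $C_1$ is large, Proposition \ref{propdecay} applies with $E=CR^{\frac32}$, and \eqref{decayU} and \eqref{inta} yield \eqref{decay}. This decay leads to a criterion for regularity.

\begin{prop}\label{propreg}
There is a constant $C_*$ such that the following holds under \eqref{cond1}. Let $v$ be a Leray solution, and let $t_1\geq T_0$ be an admissible time with $u(t_1)\in\cV$ and
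\begin{equation}\label{crit}
\|\pa_3v(t_1)\|^2\exp\Bigl(C_*R^3-\frac\Lambda2(t_1-T_0)\Bigr)\leq1.
\end{equation}
Then $v$ is strong on $[t_1,\infty[$.
\end{prop}

\begin{proof}
Let $[t_1,T^*[$ be the maximal interval on which $v$ is strong, and put $y=\|\pa_3v\|^2$. The field $\pa_3v$ vanishes on the wall, and the Coriolis term does not contribute to its energy. Using $\pa_3v^3=-\dive_\h v^\h$, we get
$$\frac12y'+\|\na\pa_3v\|^2=-\int_\cD(\pa_3v^\h\cdot\na_\h v)\cdot\pa_3v\,dx+\int_\cD\dive_\h v^\h\,|\pa_3v|^2\,dx.$$
By \eqref{lady} and \eqref{agmon}, the right-hand side is at most
$$C\|\na_\h v\|_{L^\infty_\vv(L^2_\h)}\|\pa_3v\|_{L^2_\vv(L^4_\h)}^2\leq C\bigl(\|\na\bar v\|+\|\na\wt v\|^{\frac12}\|\na\pa_3v\|^{\frac12}\bigr)y^{\frac12}\|\na\pa_3v\|.$$
Young's inequality then gives
\begin{equation}\label{ineqy}
y'+\|\na\pa_3v\|^2\leq ay+C\|\na\wt v\|^2y^2.
\end{equation}

Let $\alpha(t)=\int_{t_1}^ta\,dt'$ and $z=ye^{-\alpha}$. Then $z'\leq C\|\na\wt v\|^2e^\alpha z^2$. By \eqref{EU}, \eqref{decay} and \eqref{inta}, for every integer $n\geq0$,
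$$\int_{t_1+n}^{t_1+n+1}\|\na\wt v\|^2e^\alpha\,dt\leq\exp\Bigl(CR^3(n+1)-\frac\Lambda2(t_1+n-T_0)\Bigr).$$
When $C_1$ is large, we may sum over $n$ and obtain
$$\int_{t_1}^\infty\|\na\wt v\|^2e^\alpha\,dt\leq\exp\Bigl(CR^3-\frac\Lambda2(t_1-T_0)\Bigr).$$
If $C_*$ is large, \eqref{crit} makes the product of this integral with $z(t_1)$ as small as we wish. A continuity argument then gives $z\leq2z(t_1)$ on $[t_1,T^*[$.

Suppose that $T^*<\infty$. By \eqref{ineqy}, $\pa_3v$ belongs to $L^\infty(L^2)\cap L^2(H^1_0)$ on $]t_1,T^*[$. So by \eqref{lady}, both $v$ and $\pa_3v$ belong to $L^4\bigl(t_1,T^*;L^2_\vv(L^4_\h)\bigr)$. In view of \eqref{XY}, this contradicts Lemma \ref{lemcont}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm1}}
Estimate \eqref{decay} was obtained above. By \eqref{absorb}, there is an admissible time $t_1\in[T_0+1,T_0+2]$ with $u(t_1)\in\cV$ and $\|\na v(t_1)\|^2\leq CR^3$. For $C_1$ large it satisfies \eqref{crit}. Hence $v$ is strong on $[T_0+2,\infty[$.

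Now let $\cA$ attract the $x_3$-independent solutions. For $t\geq T_0$, let $v^{(t)}$ be the $x_3$-independent solution on $[t,\infty[$ with $v^{(t)}(t)=\bar v(t)$. By \eqref{eqbar} and \eqref{stress}, the difference $r=\bar v-v^{(t)}$ satisfies the usual 2-D estimate
$$\frac d{ds}\|r(s)\|^2\leq C\|\na\bar v\|^2\|r\|^2+C\|\wt v\|^2\|\na\wt v\|^2,\qquad r(t)=0.$$
For fixed $T>0$, \eqref{absorb} and \eqref{decay} therefore show that
$$\|v(t+T)-v^{(t)}(t+T)\|\to0\qquad\mbox{as }t\to\infty,$$
uniformly for bounded $\|v_0\|$.

The data $\bar v(t)$, $t\geq T_0$, lie in a fixed ball of $L^2$. Given $\varepsilon>0$, we can thus choose $T$ so that every $v^{(t)}(t+T)$ is within $\varepsilon$ of $\cA$. Then $v(t+T)$ is within $2\varepsilon$ of $\cA$ for all large $t$, uniformly for bounded $\|v_0\|$. This proves Theorem \ref{thm1}.\qed

\section{Global solutions with large data}\label{sec4}

\subsection{{\it A priori} estimates}
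Let $S(t)=e^{-t(A+\Om L)}$, acting on $\wt\cH$. It is a contraction semigroup which commutes with $\pa_3$. The field $U=S(t)U_0$ solves \eqref{eqU} with $G=\na U$, and satisfies \eqref{EU} with $a=0$. By Proposition \ref{propdecay}, for $|\Om|\geq C$,
\begin{equation}\label{decayS}
\|S(t)U_0\|^2\leq e^{1-\Lambda t}\|U_0\|^2,\qquad\int_0^\infty\|\na S(t)U_0\|^2dt\leq\|U_0\|^2.
\end{equation}
These bounds do not make $S(\cdot)U_0$ small in $X_\infty$, since they allow a short burst of energy at a very small scale. We now exclude such bursts.

Let $\Pi_N$ be the spectral projection of $A$ on $]N^2,\infty[$. On $\wt\cH$, the operator $\pa_3^{-1}$ is bounded and skew-adjoint, and it commutes with $L$ and $\Pi_N$.

\begin{lem}\label{lemL}
For $N\geq1$ and $\varphi\in\wt\cH$ with $\pa_3\varphi\in L^2$,
\begin{equation}\label{PiL}
\|\Pi_NL\varphi\|+\|L\Pi_N\varphi\|\leq CN^{-\frac12}\|\pa_3\varphi\|.
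\end{equation}
Moreover, every $U_0\in\wt\cV$ can be written as $U_0=L\phi$, with $\phi\in\wt\cH$ and $\|\pa_3\phi\|=\|\na U_0\|$.
\end{lem}

\begin{proof}
Let $\psi=L\varphi$. Since $\curl\psi=-\pa_3\varphi$, \eqref{elliptic} gives $\|\psi\|_{H^1}\leq C\|\pa_3\varphi\|$. Put $\Theta=A^{-1}\Pi_N\psi$. Then
$$\|\na\Theta\|\leq N^{-1}\|\Pi_N\psi\|,\qquad\|\Theta\|_{H^2}\leq C\|\Pi_N\psi\|.$$
As $\psi\in\cH$, an integration by parts and the trace inequality give
\begin{align*}
\|\Pi_N\psi\|^2=-\int_\cD\psi\cdot\Delta\Theta\,dx&=\int_\cD\na\psi:\na\Theta\,dx-\int_{\pa\cD}\psi\cdot\pa_n\Theta\,dS\\
&\leq C\|\psi\|_{H^1}\|\na\Theta\|^{\frac12}\|\Theta\|_{H^2}^{\frac12}\leq CN^{-\frac12}\|\psi\|_{H^1}\|\Pi_N\psi\|.
\end{align*}
So $\Pi_NL\pa_3^{-1}$ has norm at most $CN^{-\frac12}$ on $\wt\cH$. Its adjoint is $L\Pi_N\pa_3^{-1}$, and \eqref{PiL} follows.

If $U_0\in\wt\cV$, then $\curl U_0\in\wt\cH$ by density, and $\|\curl U_0\|=\|\na U_0\|$. Let $\phi=-\pa_3^{-1}\curl U_0$. The identity $e_3\times\curl U_0=\na U_0^3-\pa_3U_0$ gives
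$$e_3\times\phi=U_0-\na\pa_3^{-1}U_0^3.$$
Hence $L\phi=U_0$.
\end{proof}

\begin{prop}\label{propX}
For $|\Om|\geq C$ and $U_0\in\wt\cV$,
\begin{equation}\label{smallX}
\|S(\cdot)U_0\|_{X_\infty}\leq C|\Om|^{-\frac1{120}}\|\na U_0\|.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\|\na U_0\|=1$. Let $U=S(t)U_0$. We first show that, for $N=2^J$ with $J\geq0$ an integer,
\begin{equation}\label{tight}
\sup_{t\geq0}\|\Pi_NU(t)\|\leq C\bigl(N^{-\frac12}+|\Om|^{-\frac15}\bigr).
\end{equation}
Write $U_0=L\phi$ as in Lemma \ref{lemL}, and put
$$M=|\Om|^{\frac25},\qquad\phi_M=(1-\Pi_M)\phi\in D(A),\qquad\Phi(t)=S(t)\phi_M.$$
Then $\|\pa_3\Phi(t)\|\leq1$ and $\|A\phi_M\|\leq CM^2$. Since $S(t)$ commutes with its generator,
\begin{equation}\label{split}
U(t)=L\Phi(t)+\Om^{-1}A\Phi(t)+S(t)\bigl(L\Pi_M\phi-\Om^{-1}A\phi_M\bigr).
\end{equation}
By \eqref{PiL}, the last term has norm at most $C(M^{-\frac12}+M^2|\Om|^{-1})\leq C|\Om|^{-\frac15}$. Also by \eqref{PiL}, $\|\Pi_NL\Phi(t)\|\leq CN^{-\frac12}$.

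For the middle term of \eqref{split}, we use Duhamel's formula for the Stokes semigroup:
$$\Om^{-1}A\Phi(t)=\Om^{-1}e^{-tA}A\phi_M-A\int_0^te^{-(t-s)A}L\Phi(s)\,ds.$$
The first term on the right has norm at most $C|\Om|^{-\frac15}$. Let $\Delta_j=\Pi_{2^j}-\Pi_{2^{j+1}}$. By \eqref{PiL}, the image of the second term under $\Pi_N$ has norm at most
$$\sum_{j\geq J}\int_0^t4^{j+1}e^{-4^j(t-s)}\|\Delta_jL\Phi(s)\|\,ds\leq C\sum_{j\geq J}2^{-\frac j2}\leq CN^{-\frac12}.$$
This proves \eqref{tight}.

We now apply \eqref{lady} separately to $\Pi_NU$ and to $(1-\Pi_N)U$. By \eqref{decayS} and \eqref{tight},
\begin{align*}
\|U\|_{X_\infty}^4&\leq C\sup_{t\geq0}\|\Pi_NU(t)\|^2\int_0^\infty\|\na U\|^2dt+CN^2\int_0^\infty\|U\|^4dt\\
&\leq C\bigl(N^{-1}+|\Om|^{-\frac25}+N^2|\Om|^{-\frac1{10}}\bigr).
\end{align*}
Choosing $N$ comparable to $|\Om|^{\frac1{30}}$ gives \eqref{smallX}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
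Let $v$ be a Leray solution with data $v_0$. It is strong on a maximal interval $[0,T^*[$. We have $T_0=0$ in Lemma \ref{lemabs}, and \eqref{cond2} implies \eqref{cond1} if $C_2\geq C_1$.

For $T<\min(T^*,1)$, put $m(T)=\|v\|_{Y_T}$. This function is finite, continuous, and vanishes at $T=0$. We estimate three parts of the solution.

\smallskip
\noindent$\bullet$ \underline{The estimate of $\pa_3v$.} By \eqref{equ}, $\pa_3v$ solves the linear equation of \eqref{linear} with $k=-\dive\pa_3(v\otimes v)$. So \eqref{linear} and \eqref{XY} give
\begin{equation}\label{b1}
\|\pa_3v\|_{L^\infty_T(L^2)}+\|\pa_3v\|_{X_T}\leq CR+Cm(T)\|\pa_3v\|_{X_T}.
\end{equation}

\noindent$\bullet$ \underline{The estimate of $\wt v$.} The field $\wt v-S(t)\wt v_0$ solves the same equation with zero data. Its source is minus the divergence of the zero-mean part of
$$v\otimes v-\bar v\otimes\bar v=\wt v\otimes v+\bar v\otimes\wt v.$$
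By \eqref{linear}, \eqref{XY} and Proposition \ref{propX},
\begin{equation}\label{b2}
\|\wt v\|_{X_T}\leq CR|\Om|^{-\frac1{120}}+Cm(T)\|\wt v\|_{X_T}.
\end{equation}

\noindent$\bullet$ \underline{The estimate of $\bar v$.} By \eqref{lift},
$$\|\na\bar u(0)\|+\|f+\Delta W\|_{H^{-1}}\leq CR^{\frac32}.$$
Hence $W$ and $e^{-tA}\bar u(0)$ have norm at most $CT^{\frac14}R^{\frac32}$ in $Y_T$. We apply \eqref{linear} to $\bar u-e^{-tA}\bar u(0)$, using \eqref{eqbar} and $\|\overline{v\otimes v}\|_{L^2_T(L^2)}\leq Cm(T)^2$. This gives
\begin{equation}\label{b3}
\|\bar v\|_{Y_T}\leq CT^{\frac14}R^{\frac32}+Cm(T)^2.
\end{equation}

Fix $m_0>0$ so small that $Cm_0\leq\frac14$ for the constants in \eqref{b1}--\eqref{b3}. As long as $m(T)\leq m_0$, we have
\begin{equation}\label{b4}
\|\pa_3v\|_{L^\infty_T(L^2)}+\|\pa_3v\|_{X_T}\leq CR,\qquad\|\wt v\|_{X_T}\leq CR|\Om|^{-\frac1{120}}.
\end{equation}
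The second inequality of \eqref{XY} and \eqref{b3} then give
$$m(T)\leq CT^{\frac14}R^{\frac32}+CR|\Om|^{-\frac1{240}}+\frac14m(T).$$
Let $t_1=c_1R^{-6}$ with $c_1$ small, and let $C_2$ be large. Then for $T\leq t_1$, the bound $m(T)\leq m_0$ implies $m(T)\leq m_0/2$. By continuity, $m(T)\leq m_0$ for all $T<\min(T^*,t_1)$.

Lemma \ref{lemcont} now shows that $T^*>t_1$, and \eqref{b4} gives $\|\pa_3v(t_1)\|\leq CR$. The time $t_1$ is admissible, because $v$ satisfies the energy equality on $[0,t_1]$. Finally, by \eqref{cond2},
$$\Lambda t_1\geq c_1C_2^{\frac1{10}}R^{18},$$
so that \eqref{crit} holds when $C_2$ is large. Proposition \ref{propreg} gives $T^*=\infty$.

Uniqueness among Leray solutions follows from weak-strong uniqueness, and \eqref{decay} was proved in Section \ref{sec3}. This completes the proof of Theorem \ref{thm2}.\qed

\end{document}
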